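\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ku}{\Bbbk}
\newcommand{\Ss}{\mathcal S}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title[The structure theorem for co-Frobenius Hopf algebras]
{A short proof of the structure theorem for co-Frobenius Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andruskiewitsch and Cuadra characterized the Hopf algebras with a nonzero integral by two conditions: the Hopf coradical has a nonzero integral, and the diagram has finite dimension. The second may be replaced by finiteness of the standard filtration. We prove their theorem in full, starting from the definition of an integral and using only basic facts on the coradical and the Fundamental Theorem of Hopf Modules. The proof needs no injective hulls, no rational modules, and no previous result on co-Frobenius Hopf algebras.
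\end{abstract}

\maketitle

\section*{Introduction}

The coradical $H_0$ of a Hopf algebra $H$ need not be closed under multiplication. To make graded methods available in that case, Andruskiewitsch and Cuadra \cite{AC} replaced it by the subalgebra $H_{[0]}$ that it generates, and filtered $H$ by the wedge powers of $H_{[0]}$. If the antipode is injective, the associated graded Hopf algebra decomposes as $\gr H\cong R\# H_{[0]}$ \cite[Theorem 1.3]{AC}. Their main theorem about this decomposition \cite[Theorem 2.5]{AC} gives four conditions equivalent to $H$ being co-Frobenius, one of them being that $H_{[0]}$ is co-Frobenius and $\dim R<\infty$. It extends work of Radford \cite{R1} and of Andruskiewitsch and D\u{a}sc\u{a}lescu \cite{AD} on the case $H_{[0]}=H_0$. The purpose of this note is to give an elementary proof of it, Theorem \ref{th:main}. \par\smallskip

The proof in \cite{AC} draws on five results from the theory of integrals: Sweedler's theorem on the rational part of $H^*$ \cite{Sw2}; Lin's theorem that simple comodules have finite dimensional injective hulls \cite{L}; Sullivan's theorem that Hopf subalgebras remain co-Frobenius \cite{Su}; and Radford's theorems that the antipode is bijective and that $H$ is the product of $H_0$ and the injective hull of $\ku$ \cite{R1}. It then requires a criterion in terms of finite dimensional quotients of injective comodules, the computation of the standard filtration of $\gr H$, and the computation of the injective hulls over $R\# H_{[0]}$. Later work gives other routes to parts of the statement, but rests on the same theory. Andruskiewitsch, Cuadra and Etingof \cite{ACE} showed that even the coradical filtration is finite, by bounding the length of injective hulls. Rossi Bertone \cite{RB} determined when a bosonization is co-Frobenius, using Sullivan's theorem. \par\smallskip

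Our proof has two steps. First, a calculation with the coefficients of a simple comodule shows that $H=EH_0$ for every subcoalgebra $E$ on which an integral is nonzero. This recovers what is needed of both of Radford's theorems in a few lines (Lemma \ref{lem:key}). Second, each layer of a Hopf algebra filtration is, as a comodule, a direct sum of copies of the zeroth term. So an integral descends to the zeroth term through the first layer on which it is nonzero, and lifts from the zeroth term through the top layer (Proposition \ref{prop:filt}). As this holds for \emph{any} Hopf algebra filtration, it covers $H$ and $\gr H$ at once. The theorems of Sweedler, Lin and Sullivan and the three auxiliary results above are then no longer needed. \par\smallskip

Section \ref{sec:standard} constructs the standard filtration and proves the decomposition of $\gr H$, so that nothing from \cite{AC} is assumed. Section \ref{sec:cofrob} contains the two steps and the proof of the theorem. We do not treat the separate results of \cite{AC} on exact sequences, nor the theorem of \cite{ACE}.

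\subsection*{Conventions and notations}
The ground field $\ku$ is arbitrary. We write $\Delta(x)=x_{(1)}\otimes x_{(2)}$, and $\Ss$ for the antipode, which is not assumed to be bijective. The coradical of a coalgebra $C$ is denoted by $C_0$. A \emph{coalgebra filtration} of $C$ is a chain of subspaces $0=F_{-1}\subseteq F_0\subseteq F_1\subseteq\cdots$ with union $C$ such that $\Delta(F_n)\subseteq\sum_{i=0}^n F_i\otimes F_{n-i}$. It is \emph{finite} if some $F_m$ equals $C$. A \emph{bialgebra filtration} also satisfies $1\in F_0$ and $F_nF_m\subseteq F_{n+m}$, and a \emph{Hopf algebra filtration} satisfies in addition $\Ss(F_n)\subseteq F_n$. We use three textbook facts.

\begin{enumerate}
\item[(A)] Each element of a coalgebra $C$ lies in a finite dimensional subcoalgebra. Each nonzero $C$-comodule has a simple subcomodule, which is finite dimensional and has its coefficients in $C_0$ \cite[\S 5.1]{Mon}.

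\item[(B)] If $D\subseteq C$ is a subcoalgebra containing $C_0$, then the kernels of the maps $C\to C^{\otimes(n+1)}\to (C/D)^{\otimes(n+1)}$, $n\geq 0$, given by iterated comultiplication form a coalgebra filtration of $C$. These are the \emph{wedge powers} of $D$. Conversely, the zeroth term of any coalgebra filtration of $C$ contains $C_0$ \cite[\S 9.0, Theorem 9.1.6, Proposition 11.1.1]{Sw}.

\item[(C)] (Fundamental Theorem of Hopf Modules.) Let $M$ be a right module and right comodule over a Hopf algebra $L$, with coaction $\rho$ such that $\rho(ma)=\rho(m)\Delta(a)$. If $W=\{m\in M:\rho(m)=m\otimes 1\}$, then the action $W\otimes L\to M$ is an isomorphism of modules and comodules. The same holds on the left \cite[Theorem 4.1.1]{Sw}.
\end{enumerate}

\section{The standard filtration}\label{sec:standard}

Let $H$ be a Hopf algebra. Following \cite{AC}, its \emph{Hopf coradical} $H_{[0]}$ is the subalgebra generated by $H_0$. It is a subbialgebra, since products of subcoalgebras are subcoalgebras. The \emph{standard filtration} consists of its wedge powers,
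$$H_{[n]}=\ker\big(H\to (H/H_{[0]})^{\otimes(n+1)}\big),\qquad n\geq 0.$$

\begin{lemma}\label{lem:standard}
\begin{enumerate}
\item[(i)] The standard filtration is a bialgebra filtration. It is a Hopf algebra filtration if $\Ss(H_{[0]})\subseteq H_{[0]}$.
\item[(ii)] If $\Ss$ is injective, then $\Ss(H_0)\subseteq H_0$, and hence $\Ss(H_{[0]})\subseteq H_{[0]}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) It is a coalgebra filtration by (B). Hence every iterated coproduct of $x\in H_{[n]}$ is a sum of pure tensors with at most $n$ factors outside $H_{[0]}$. If also $y\in H_{[m]}$, every iterated coproduct of $xy$ is then a sum of pure tensors with at most $n+m$ factors outside $H_{[0]}$. Taking $n+m+1$ factors gives $xy\in H_{[n+m]}$. The second claim holds because $\Ss$ is an anti-coalgebra map.

(ii) An injective anti-coalgebra map takes simple subcoalgebras to simple subcoalgebras.
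\end{proof}

Thus $\gr H=\bigoplus_{n\geq 0}H_{[n]}/H_{[n-1]}$ is a graded bialgebra. Let $\pi:\gr H\to H_{[0]}$ be the projection onto degree zero. The \emph{diagram} of $H$ is the graded subspace
$$R=\{x\in\gr H: x_{(1)}\otimes\pi(x_{(2)})=x\otimes 1\}=\textstyle\bigoplus_{n\geq 0}R^n .$$
Suppose that $\Ss(H_{[0]})\subseteq H_{[0]}$. Then $\gr H$ is a Hopf algebra, and it is a right Hopf module over $H_{[0]}$ through $\pi$. By (C), multiplication is an isomorphism of graded right $H_{[0]}$-modules
\begin{equation}\label{eq:free}
R\otimes H_{[0]}\cong \gr H .
\end{equation}
This is all that Section \ref{sec:cofrob} uses about $R$. The general decomposition theorem also records the structure that $R$ carries, and is obtained as in \cite{AC}.

\begin{theorem}\label{th:structure}\cite[Theorem 1.3]{AC}
If $\Ss$ is injective, then $R$ is a connected graded Hopf algebra in the category of Yetter--Drinfeld modules over the Hopf algebra $H_{[0]}$, and $H$ is a deformation of the bosonization $R\# H_{[0]}$, that is, $\gr H\cong R\# H_{[0]}$.
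\end{theorem}

\begin{proof}
By \cite{R3,Ma}, the coinvariants of a Hopf algebra retraction $G\to L$ onto a Hopf subalgebra form a Hopf algebra in Yetter--Drinfeld $L$-modules, whose bosonization is $G$. By Lemma \ref{lem:standard} this applies to $\pi$. The structure maps of $R$ are built from $\pi$ and those of $\gr H$, so they are homogeneous. Finally $R^0=\ku 1$ by \eqref{eq:free}, so $R$ is connected by (B).
\end{proof}

\section{Co-Frobenius Hopf algebras}\label{sec:cofrob}

A \emph{left integral} for $H$ is a map of left $H$-comodules $\lambda:H\to\ku$, that is, a functional with $h_{(1)}\lambda(h_{(2)})=\lambda(h)1$ for all $h\in H$. If a nonzero one exists, $H$ is called \emph{co-Frobenius}.

\subsection{Integrals and the coradical}

Applying the defining identity to $y_{(2)}x$ and to $y\Ss(x_{(1)})$ gives two well-known formulas, valid for all $x,y\in H$:
\begin{align}
\Ss(y_{(1)})\,\lambda(y_{(2)}x)&=\Ss(y_{(1)})y_{(2)}x_{(1)}\,\lambda(y_{(3)}x_{(2)})=x_{(1)}\,\lambda(yx_{(2)}),\label{eq:one}\\
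\lambda(y\Ss(x_{(1)}))\,x_{(2)}&=\lambda(y_{(2)}\Ss(x_{(1)}))\,y_{(1)}\Ss(x_{(2)})x_{(3)}=y_{(1)}\,\lambda(y_{(2)}\Ss(x)).\label{eq:two}
\end{align}
The next lemma is a form of Radford's results \cite[Propositions 2 and 4]{R1}, with a subcoalgebra in the place of the injective hull of $\ku$.

\begin{lemma}\label{lem:key}
Let $\lambda$ be a left integral for $H$ and let $E$ be a subcoalgebra with $\lambda(E)\neq 0$. Then $\Ss$ is bijective and $H=EH_0=H_0\Ss(E)$.
\end{lemma}

\begin{proof}
Fix $e\in E$ with $\lambda(e)=1$. Suppose that $\Ss(x)=0$. By \eqref{eq:two}, $\Delta(x)\in N\otimes H$, where $N=\{a\in H:\lambda(H\Ss(a))=0\}$. So $x_{(1)}\otimes x_{(2)}\otimes x_{(3)}$ lies in $N\otimes H\otimes H$, and
$$x=\lambda\big(e\,\Ss(x_{(1)}\Ss(x_{(2)}))\big)\,x_{(3)}=\lambda\big(e\,\Ss^2(x_{(2)})\,\Ss(x_{(1)})\big)\,x_{(3)}=0 .$$
Thus $\Ss$ is injective, and $\Ss(H_0)\subseteq H_0$ by Lemma \ref{lem:standard}(ii).

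Both $D=EH_0$ and $\Ss(D)$ are subcoalgebras. Consider the right $H$-comodule $V=H/\Ss(D)$. For $y\in D$ the left side of \eqref{eq:one} lies in $\Ss(D)$, so
$$v_{(0)}\,\lambda(yv_{(1)})=0\qquad\text{for all } v\in V,\ y\in D .$$
This says that $\lambda(Dc)=0$ for every matrix coefficient $c$ of $V$. If $V\neq 0$, let $(c_{ij})$ be the matrix of coefficients of a simple subcomodule. By (A), $c_{ij}\in H_0$, so $e\Ss(c_{ij})\in D$, and we reach the contradiction
$$1=\lambda(e)=\textstyle\sum_i\lambda\big(e\Ss(c_{1i})\,c_{i1}\big)=0 .$$
Hence $\Ss(D)=H$. Therefore $\Ss$ is bijective, $D=H$, and $H=\Ss(H_0)\Ss(E)\subseteq H_0\Ss(E)$.
\end{proof}

\begin{remark}
The injectivity of $\Ss$ goes back to Sweedler \cite[\S 5.1]{Sw}, and the first paragraph above is a variant of the usual proof that integrals are faithful, cf.\ \cite[\S 3]{VD}. Iovanov and Raianu \cite{IR} gave a short proof of surjectivity that also looks at coefficients of comodules; theirs passes through the rational part of $H^*$.
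\end{remark}

\subsection{Filtrations of co-Frobenius Hopf algebras}

We now regard the layers of a filtration as Hopf modules. This device is familiar from Radford's theorem that a Hopf algebra is free over any Hopf subalgebra containing the coradical \cite{R2}. Here it is the comodule structure of the layers that matters.

\begin{proposition}\label{prop:filt}
Let $\{F_n\}_{n\geq 0}$ be any Hopf algebra filtration of a Hopf algebra $K$, and put $L=F_0$. These conditions are equivalent:
\begin{enumerate}
\item[(a)] $K$ is co-Frobenius.
\item[(b)] $L$ is co-Frobenius and $K$ is a finitely generated left $L$-module.
\item[(c)] $L$ is co-Frobenius and the filtration is finite.
\end{enumerate}
When they hold, $K$ is also a finitely generated right $L$-module.
\end{proposition}

\begin{proof}
We have $LF_n\subseteq F_n$ and $\Delta(F_n)\subseteq L\otimes F_n+K\otimes F_{n-1}$. So the left $K$-comodule $M_n=F_n/F_{n-1}$ has its coefficients in $L$, and is a left Hopf module over $L$. By (C), it is a direct sum of copies of the left comodule $L$. Consequently:
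\begin{enumerate}
\item[$(*)$] If $M_n\neq 0$, then there is a nonzero comodule map $M_n\to\ku$ if and only if $L$ is co-Frobenius.
\end{enumerate}

(a) $\Rightarrow$ (b) Let $\lambda\neq 0$ be a left integral for $K$, and let $n$ be least with $\lambda(F_n)\neq 0$. Then $\lambda$ induces a nonzero comodule map $M_n\to\ku$, so $L$ is co-Frobenius by $(*)$. By (A) there is a finite dimensional subcoalgebra $E$ with $\lambda(E)\neq 0$, and by (B), $K_0\subseteq L$. Lemma \ref{lem:key} gives $K=EL=L\Ss(E)$, so $K$ is finitely generated on both sides. \par\smallskip

(b) $\Rightarrow$ (c) Some $F_m$ contains a finite set of generators, and then $K=LF_m=F_m$. \par\smallskip

(c) $\Rightarrow$ (a) Let $m$ be least with $F_m=K$. Then $M_m$ is a nonzero quotient comodule of $K$, and $(*)$ provides a nonzero left integral $K\to M_m\to\ku$.
\end{proof}

We can now prove the theorem. No assumption is made on the antipode of $H$. To say that one of the bialgebras $H_{[0]}$, $\gr H$ is co-Frobenius means that it is a Hopf algebra with a nonzero left integral.

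\begin{theorem}\label{th:main}\cite[Theorem 2.5]{AC}
For a Hopf algebra $H$ with Hopf coradical $L=H_{[0]}$ and diagram $R$, these conditions are equivalent:
\begin{enumerate}
\item[(i)] $H$ is co-Frobenius.
\item[(ii)] $L$ is co-Frobenius and $H$ is a finitely generated left $L$-module.
\item[(iii)] $L$ is co-Frobenius and $H=H_{[m]}$ for some $m$.
\item[(iv)] $\gr H$ is co-Frobenius.
\item[(v)] $L$ is co-Frobenius and $\dim R<\infty$.
\end{enumerate}
Furthermore, whenever $L$ is co-Frobenius, it equals a finite power $(H_0)^r$ of the coradical.
\end{theorem}

\begin{proof}
Each condition implies $\Ss(L)\subseteq L$. For (i), use Lemmas \ref{lem:key} and \ref{lem:standard}(ii). In the other cases $L$ has an antipode (in case (iv), the restriction of $\pi\Ss_{\gr H}$). It equals $\Ss|_L$, as both are convolution inverses of the inclusion $L\to H$. So by Lemma \ref{lem:standard}(i) we may assume that the standard filtration is a Hopf algebra filtration. \par\smallskip

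(i) $\Leftrightarrow$ (ii) $\Leftrightarrow$ (iii) This is Proposition \ref{prop:filt} for the standard filtration. \par\smallskip

(iii) $\Leftrightarrow$ (iv) This is Proposition \ref{prop:filt} for the filtration of $\gr H$ by degree, which starts at $L$ and is finite exactly when the standard filtration of $H$ is. \par\smallskip

(iv) $\Rightarrow$ (v) By the same proposition, $L$ is co-Frobenius and the right $L$-module $\gr H\cong R\otimes L$ is finitely generated. Hence $\dim R<\infty$. \par\smallskip

(v) $\Rightarrow$ (iii) By \eqref{eq:free}, $H_{[n]}/H_{[n-1]}\cong R^n\otimes L$ vanishes for all large $n$. \par\smallskip

For the last claim, note that $L_0=H_0$. Lemma \ref{lem:key}, applied to $L$, gives $L=EH_0$ for some finite dimensional $E\subseteq L$. Since $1\in H_0$, the powers of $H_0$ form an increasing chain with union $L$. So $E\subseteq (H_0)^t$ for some $t$, and $L=(H_0)^{t+1}$.
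\end{proof}

\begin{remark}
The step (b) $\Rightarrow$ (c) and the last paragraph above are as in \cite{AC}. The top layer is also used in \cite{AD,AC}, where it supplies a finite dimensional quotient comodule of $H$, then a rational functional, and finally an integral. With $(*)$ it supplies the integral itself.
\end{remark}

\begin{remark}
Taking $E=H_{[n]}$ in Lemma \ref{lem:key} shows that a left integral vanishes on $H_{[n]}$ unless $H_{[n]}=H$. So the standard filtration stops at the first term on which the integral is nonzero. The analogous question for the coradical filtration, raised by Andruskiewitsch and Natale, is recorded in \cite{AD}.
\end{remark}

\end{document}
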